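\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\B}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Finitely many filaments beyond collapse in saturated approximations of the mass-critical Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For $\eps>0$, the $H^1$ solutions of
\[
 iu_t+\Delta u+|u|^{4/d}u-\eps|u|^{q-2}u=0 \tag{$\star$}
\]
in $\R^d$, with $q>2+\frac4d$ energy-subcritical, are global, whereas for $\eps=0$ they may blow up. In 1992, Merle described the limit $\eps\to0$ past the blow-up time for radial solutions whose variance stays bounded.

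We obtain such a description without symmetry, in every dimension and for arbitrary mass. If the variance stays bounded, then along a subsequence and at every time,
\[
 |u_\eps(t)|^2\rightharpoonup |u(t)|^2+\sum_{x\in S_t}m(t,x)\delta_x, \tag{$\star\star$}
\]
where $S_t$ is finite and each $m(t,x)$ is at least the mass of the ground state. The limit measure conserves mass and is $\frac12$-H\"older continuous in time. Away from the concentration set, the convergence is strong and $u$ solves the unperturbed equation. The same compactness holds for every sequence of solutions of the unperturbed equation that exist on a common time interval and have bounded mass and energy.

\medskip\noindent
{\bf Key words:} nonlinear Schr\"odinger equation; blow-up; saturation; localized virial identity\\
{\bf MSC 2020:} 35Q55 (primary); 35B25, 35B44, 35B45 (secondary)
\end{abstract}

\section{Introduction}

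The self-focusing of light is commonly modelled by the mass-critical Schr\"odinger equation
\begin{equation}\label{nls}
 iu_t+\Delta u+|u|^{p-2}u=0,\qquad x\in\R^d,\qquad p:=2+\frac4d .
\end{equation}
Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^{p-1}=0$, and put $m_Q:=\int Q^2$. Solutions in $H^1$ with mass below $m_Q$ are global (\cite{We}). Solutions with negative energy blow up in finite time. This is classical for finite variance (\cite{Gl}) and under radial symmetry (\cite{OT}), and has recently been proved in general (\cite{neg}).

Blow-up is accompanied by concentration of mass (\cite{MT}, \cite{Na}). For masses close to $m_Q$, the density $|u|^2$ tends to the sum of a Dirac mass and an integrable function (\cite{MR}). A decomposition of the terminal measure beyond this perturbative regime is given in the recent preprint \cite{dec}.

These results end at the blow-up time. In an actual medium the nonlinearity saturates, and the beam continues to propagate (\cite{Fi}). A standard model for this is
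\begin{equation}\label{sat}
 iu_t+\Delta u+|u|^{p-2}u-\eps|u|^{q-2}u=0,\qquad p<q<\frac{2d}{(d-2)_+},
\end{equation}
whose solutions are global when $\eps>0$. Letting $\eps\to0$ is thus a natural way to continue solutions of (\ref{nls}).

\medskip\noindent
{\bf The problem: Describing the saturated limit without symmetry.}\quad
This limit was studied by Merle \cite{Me1} for radial data of finite variance in dimensions $d\ge2$. He showed that unless the variance of the approximations diverges, they are compact away from the origin, and their densities converge along a subsequence to $|u(t)|^2+m(t)\delta_0$. Other results on continuation concern special blow-up solutions (\cite{Me2}, \cite{MRS}), radial weak solutions in dimensions $d\ge4$ (\cite{Tao}), or rely in part on formal and numerical arguments (\cite{FK}).

Radial symmetry confines all concentration to one point that is known in advance. Without it, concentrated portions of mass, usually called filaments, can appear anywhere, move and split. Since the $H^1$ norms diverge, the conservation laws give no obvious bound on their speed. It is then not even clear that $|u_\eps(t)|^2$ is equicontinuous in time, or that there is any region of space-time which the filaments avoid. To the best of our knowledge, no counterpart of Merle's theorem for general data has been available.

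\medskip\noindent
{\bf Main results.}\quad
We fix $d\ge1$ and $q$ as in (\ref{sat}), and allow $\eps=0$. By a solution on an interval $I$ we mean a distributional solution in $C(I;H^1(\R^d))$. Its mass and energy are
\[
 M(u):=\int|u|^2,\qquad E_\eps(u):=\frac12\int|\na u|^2-\frac1p\int|u|^p+\frac\eps q\int|u|^q .
\]
We use the following standard facts (\cite{Ka}, \cite[Chapters 4 and 6]{Ca}).

\begin{prop}\label{prop0}
For $\eps\ge0$ and $u_0\in H^1(\R^d)$, (\ref{sat}) has a unique maximal solution with $u(0)=u_0$. It conserves $M$ and $E_\eps$, and is global if $\eps>0$. If $\eps\le1$ and $\|u_0\|_{H^1}\le A$, then it exists on $[-\tau,\tau]$ and has $H^1$ norm at most $C$ there, with $\tau>0$ and $C$ depending only on $A$, $d$ and $q$. Every distributional solution in $L^\infty(I;H^1)$ has a representative in $C(I;H^1)$.
\end{prop}

Our first theorem is a compactness statement which requires no bound in $H^1$ at any time.

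\begin{theo}\label{theoA}
Let $I$ be an open interval, let $0\le\eps_n\to0$, and let $u_n$ solve (\ref{sat}) with $\eps=\eps_n$ on $I$. Assume that $M(u_n)$ and $E_{\eps_n}(u_n)$ are bounded from above, and that
\begin{equation}\label{H}
 \sup_n\ \eps_n\int_J\int|u_n|^q<\infty\qquad\text{for every compact }J\subset I. \tag{H}
\end{equation}
Then there are a subsequence, a map $u:I\to L^2(\R^d)$, a relatively closed set $S\subset I\times\R^d$ with finite sections $S_t:=\{x\,|\,(t,x)\in S\}$, and a function $m:S\to[m_Q,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For every $t\in I$ we have $u_n(t)\rightharpoonup u(t)$ in $L^2(\R^d)$ and, vaguely as measures,
\begin{equation}\label{mu}
 |u_n(t)|^2\rightharpoonup\mu_t:=|u(t)|^2+\sum_{x\in S_t}m(t,x)\delta_x .
\end{equation}
\item[(ii)] For every compact interval $J\subset I$ there is $C>0$ such that
\[
 \Big|\int\psi\,d\mu_t-\int\psi\,d\mu_{t'}\Big|\le C\|\psi\|_{W^{1,\infty}}|t-t'|^{1/2}
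 \qquad\text{for all }t,t'\in J,\ \psi\in W^{1,\infty}(\R^d).
\]
\item[(iii)] If $J\times K\subset(I\times\R^d)\setminus S$ is compact, then $u_n\to u$ in $C(J;L^2(K))$, and $\na u_n$ is bounded in $L^2(J\times K)$. The function $u$ solves (\ref{nls}) in the sense of distributions outside $S$.
\end{itemize}
\end{theo}

For convergent initial data, the limit conserves mass and continues the solution of (\ref{nls}).

\begin{theo}\label{theoB}
Let $u_{0n}\to u_0$ in $H^1(\R^d)$, $0\le\eps_n\to0$ and $T_0\in(0,\infty]$. Suppose that the solutions $u_n$ of (\ref{sat}) with $\eps=\eps_n$ and $u_n(0)=u_{0n}$ exist on $I=[0,T_0)$ and satisfy (\ref{H}). Then the conclusions of Theorem \ref{theoA} hold on $I$, and in addition:
\begin{itemize}
\item[(i)] $\int|u(t)|^2+\sum_{x\in S_t}m(t,x)=M(u_0)$ for all $t\in I$. In particular, $\#S_t\le M(u_0)/m_Q$.
\item[(ii)] The set $\{t\in I\,|\,S_t=\emptyset\}$ is relatively open. On it, $u$ is an $H^1$ solution of (\ref{nls}) and $u_n(t)\to u(t)$ in $L^2(\R^d)$. At all other times, $\|\na u_n(t)\|_{L^2}\to\infty$.
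\item[(iii)] Let $U$ be the solution of (\ref{nls}) with $U(0)=u_0$, and $T$ its maximal existence time. Then $u=U$ on $[0,T)\cap I$, and $S_T\ne\emptyset$ if $T<T_0$.
\end{itemize}
\end{theo}

This yields Merle's alternative without symmetry.

\begin{cor}\label{corM}
Let $u_0\in H^1(\R^d)$ satisfy $|x|u_0\in L^2(\R^d)$, let $0<\eps_n\to0$, and let $u_n$ solve (\ref{sat}) with $\eps=\eps_n$ and $u_n(0)=u_0$. Then for every $T_0\in(0,\infty)$, either
\[
 \int|x|^2|u_n(T_0)|^2\to\infty,
\]
or a subsequence satisfies all conclusions of Theorem \ref{theoB} on $[0,T_0)$.
\end{cor}

Hypothesis (\ref{H}) is void when $\eps_n=0$. Theorem \ref{theoB} therefore also has an unconditional consequence for threshold data.

\begin{cor}\label{corT}
Let $u_0$ belong to the closure in $H^1(\R^d)$ of the set of data whose solutions of (\ref{nls}) are global forward in time. Then the solution issuing from $u_0$ has a continuation $(u,S,m)$ to $[0,\infty)$ with all properties listed in Theorem \ref{theoB}.
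\end{cor}

\noindent{\bf Remark.}\quad
The constant $m_Q$ is optimal, and filaments can move. For $\xi\in\R^d$ and $\lambda_n\to0$, the solutions
\[
 \lambda_n^{-d/2}Q\Big(\frac{x-2\xi t}{\lambda_n}\Big)e^{i(\xi\cdot x-|\xi|^2t+t/\lambda_n^2)}
\]
of (\ref{nls}) have energy $\frac12|\xi|^2m_Q$ and lead to $\mu_t=m_Q\delta_{2\xi t}$.

We assert nothing about the first alternative in Corollary \ref{corM}, and we do not decide which alternative occurs for a given $u_0$. We also make no claim on uniqueness of the limit.

\medskip\noindent
{\bf Main ideas.}\quad
We shall bound $\iint|\na u|^2$ over the set where the local mass is small, uniformly in $\eps$. Suppose that all concentrated mass lies in disjoint balls $B_{R_i}(y_i)$, and let $\vp$ be a smoothed version of $\sum_i(R_i^2-|x-y_i|^2)_+$. In the second time derivative of $\int\vp|u|^2$, the contribution of the filaments can then be expressed through the conserved energy and the quantity in (\ref{H}), while the kinetic energy outside the balls appears with a positive sign. This is the localized virial argument of \cite{OT}.

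We cannot follow the filaments in time. Instead, at each instant we maximize $\int\vp|u|^2$, less a suitable cost, over all families of balls. Maximality forces the balls to be separated and to contain all concentrated mass well inside (Lemma \ref{lem_balls}). Moreover, a supremum of functions of $t$ inherits lower bounds for the second derivative from the functions that attain it. Hence the speed of the balls never enters.

The Hessian of the weight degenerates near the boundaries of the balls, so that the focusing term cannot be absorbed there by interpolation alone. We compensate for it by adding a small bilinear moment to the functional (Lemma \ref{lem_bil}). This leaves an arbitrarily small multiple of the kinetic energy in thin shells, which the same construction controls at a finer scale. An iteration over scales closes the estimate (Lemma \ref{lem_main}). No Strichartz estimate enters this bound. This matters because the saturating term is supercritical with respect to the mass.

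Virial weights adapted to the mass distribution have recently been used to prove blow-up for supercritical powers (\cite{Ya}, \cite{sup}). The degeneracy of localized weights is also an issue in \cite{dec}, where one solution of (\ref{nls}) is studied up to its blow-up time. Bilinear virial identities go back to \cite{CKSTT} and \cite{PV}, and their use for focusing equations in Lemma \ref{lem_bil} is close in spirit to \cite{DM}. The merging step in Lemma \ref{lem_balls} resembles the ball constructions of \cite{Je} and \cite{Sa}.

\section{Preliminaries}

\subsection{Interpolation inequalities}

Weinstein's sharp inequality \cite{We} states that
\begin{equation}\label{GN}
 \int|f|^p\le\frac p2\Big(\frac1{m_Q}\int|f|^2\Big)^{2/d}\int|\na f|^2\qquad\text{for all }f\in H^1(\R^d).
\end{equation}
We also need two well-known localized versions, for which we include the short proofs.

\begin{lem}\label{lem_w}
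There is $\gamma_1=\gamma_1(d)$ such that all $f\in H^1(\R^d)$ and real $\zeta\in C_c^\infty(\R^d)$ satisfy
\[
 \int\zeta^2|f|^p\le\gamma_1\Big(\int_{\supp\zeta}|f|^2\Big)^{2/d}\int\big(\zeta^2|\na f|^2+|\na\zeta|^2|f|^2\big).
\]
\end{lem}
\begin{proof}
Let $a:=\|f\|_{L^2(\supp\zeta)}$. If $d\ge3$, H\"older's inequality bounds the left side by $a^{4/d}\|\zeta f\|^2_{L^{2d/(d-2)}}$, and Sobolev's inequality applies. If $d=2$, the left side equals $\|\zeta|f|^2\|_{L^2}^2\le C\|\na(\zeta|f|^2)\|_{L^1}^2$. If $d=1$, it is at most $a^2\|\zeta|f|^2\|_{L^\infty}^2\le a^2\|\na(\zeta|f|^2)\|_{L^1}^2$. In the last two cases we conclude by using
$\|\na(\zeta|f|^2)\|_{L^1}\le a(2\|\zeta\na f\|_{L^2}+\|f\na\zeta\|_{L^2})$.
\end{proof}

\begin{lem}\label{lem_cov}
There is $\gamma_2=\gamma_2(d)$ such that for $f\in H^1(\R^d)$, $r>0$ and measurable $Z\subset\R^d$,
\[
 \int_Z|f|^p\le\gamma_2\int_{\{\dist(x,Z)<r\}}\Big(\int_{B_r(x)}|f|^2\Big)^{2/d}\big(|\na f(x)|^2+r^{-2}|f(x)|^2\big)\,dx .
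\]
\end{lem}
\begin{proof}
Fix $\zeta\in C_c^\infty(B_{1/2}(0))$ with $\zeta=1$ on $B_{1/4}(0)$, and apply Lemma \ref{lem_w} to $\zeta((\cdot-z)/r)$. The support of this function lies in $B_r(x)$ for each of its points $x$. Now integrate over all $z$ with $\dist(z,Z)<r/4$.
\end{proof}

Once and for all, we fix $\delta=\delta(d)\in(0,\frac14]$ such that
\begin{equation}\label{delta}
 4\gamma_1(4\delta)^{2/d}\le1 .
\end{equation}

\subsection{Evolution of linear and bilinear moments}

For a solution $u$ of (\ref{sat}) we write
\[
 \rho:=|u|^2,\quad j:=\operatorname{Im}(\bar u\na u),\quad
 \Pi:=-\frac2{d+2}|u|^p+\Big(1-\frac2q\Big)\eps|u|^q,\quad h(t):=\eps\int|u(t)|^q .
\]
For a real symmetric matrix $A$ and $\xi\in\mathbb C^d$, let $A[\xi]:=\sum_{k,l}A_{kl}\xi_k\bar\xi_l$. Solutions obey the local conservation laws
\begin{equation}\label{laws}
 \rho_t+2\na\cdot j=0,\qquad
 j_t+2\na\cdot\operatorname{Re}(\na u\otimes\na\bar u)=\frac12\na\Delta\rho-\na\Pi
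\end{equation}
in the sense of distributions. As usual, these are justified in $H^1$ by regularization (cf.~\cite[Section 6.5]{Ca}). A direct computation gives
\begin{equation}\label{trace}
 8\int|\na u|^2+4d\int\Pi=16E_\eps(u)+c_qh,\qquad c_q:=\frac{4(d(q-2)-4)}q>0 .
\end{equation}

\begin{lem}\label{lem_vir}
Let $\vp(x)$ and $k(x,y)=k(y,x)$ be real, smooth and bounded together with their derivatives up to order four. Then $\int\vp\rho$ and $\iint k\,\rho(x)\rho(y)$ are of class $C^2$ in $t$, and
\begin{align}
 \frac{d^2}{dt^2}\int\vp\rho&=4\int D^2\vp[\na u]+2\int\Pi\,\Delta\vp-\int\rho\,\Delta^2\vp,\label{vir1}\\
 \frac{d^2}{dt^2}\iint k\,\rho(x)\rho(y)&=8\iint\Big\{\rho(y)D_x^2k[\na u(x)]+j(x)\cdot D_xD_yk\,j(y)\Big\}\nonumber\\
 &\quad+4\iint\Delta_xk\,\Pi(x)\rho(y)-2\iint\Delta_x^2k\,\rho(x)\rho(y).\label{vir2}
\end{align}
\end{lem}
\begin{proof}
The functions $\rho$, $j$, $\Pi$ and $\na u\otimes\na\bar u$ are continuous in $t$ with values in $L^1$. By (\ref{laws}), the first derivatives of the two moments are $2\int j\cdot\na\vp$ and $4\iint\na_xk\cdot j(x)\rho(y)$. A second application of (\ref{laws}) gives the claim.
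\end{proof}

We shall also use scaling. If $u$ solves (\ref{sat}) and $\ell>0$, then
\begin{equation}\label{scal}
 u_\ell(t,x):=\ell^{d/2}u(\ell^2t,\ell x)
\end{equation}
solves (\ref{sat}) with $\eps$ replaced by $\eps\ell^{2-d(q-2)/2}$. The mass is unchanged, while the energy and $h$ are multiplied by $\ell^2$.

\subsection{Almost optimal families of balls}

Let $M\ge1$, and let $\rho\in L^1(\R^d)$ be nonnegative with $\int\rho\le M$. For a finite, possibly empty, family $\B$ of open balls $B_i=B_{R_i}(y_i)$, $1\le i\le N$, put
\[
 P(\B):=\int\max_i\big(R_i^2-|x-y_i|^2\big)_+\,\rho\,dx-c(\B),\qquad
 c(\B):=\sum_i\Big(\frac23R_i^3+\delta^3\Big),
\]
and let $P^*:=\sup_\B P(\B)$. The cost is chosen so that merging two balls pays off before they touch. We set
\[
 s:=\frac{\delta^3}{240M^2}.
\]

\begin{lem}\label{lem_balls}
We have $0\le P^*\le M^3/3$. Moreover, there is $\alpha=\alpha(d,M)\in(0,\delta^3/2]$ such that every family with $P(\B)\ge P^*-\alpha$ satisfies
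\begin{equation}\label{adm}
 N\le\frac M\delta,\qquad\frac\delta2\le R_i\le2M,\qquad|y_i-y_l|\ge R_i+R_l+20s\quad(i\ne l),
\end{equation}
as well as, for all $i$ and all $z\in\R^d$,
\begin{equation}\label{adapt}
 \int_{B_i}\rho\ge\delta,\qquad
 \int_{\{||x-y_i|-R_i|<6s\}}\rho<\delta,\qquad
 \int_{B_\delta(z)\setminus\bigcup_lB_l}\rho\le3\delta .
\end{equation}
\end{lem}
\begin{proof}
For a bounded Borel set $A$, let $m(A):=\int_A\rho$, let $b(A)$ be its barycentre with respect to $\rho$ (any point if $m(A)=0$), and let
\[
 F(A):=\frac13m(A)^3-\int_A|x-b(A)|^2\rho-\delta^3 .
\]
Given finitely many disjoint sets $A'_l$, we use the balls with centres $b(A'_l)$ and radii $m(A'_l)$, omitting those with zero radius, to see that
\begin{equation}\label{b1}
 P^*\ge\sum_lF(A'_l).
\end{equation}
Conversely, given $\B$, split $\bigcup_iB_i$ into disjoint Borel sets $A_i\subset B_i$ on which the maximum in $P(\B)$ is attained by the index $i$. With $m_i:=m(A_i)$ and $b_i:=b(A_i)$,
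\begin{equation}\label{b2}
 P(\B)=\sum_i\Big\{F(A_i)-\frac13(R_i-m_i)^2(2R_i+m_i)-m_i|y_i-b_i|^2\Big\}.
\end{equation}
Hence $P^*\le M^3/3$, and the empty family shows that $P^*\ge0$.

Now let $P(\B)\ge P^*-\alpha$ with $\alpha\le\delta^3/2$. By (\ref{b1}) and (\ref{b2}),
\begin{equation}\label{b3}
 |R_i-m_i|^3\le3\alpha,\qquad m_i|y_i-b_i|^2\le\alpha,
\end{equation}
and no change of the collection $(A_i)$ can increase $\sum F$ by more than $\alpha$.

Deleting $A_i$ gives $F(A_i)\ge-\alpha$, and thus $m_i\ge\delta$. This proves the first inequalities in (\ref{adm}) and (\ref{adapt}).

Adding $A:=B_\delta(z)\setminus\bigcup_lB_l$ gives $\frac13m(A)^3\le\delta^2m(A)+\frac32\delta^3$, and thus $m(A)\le3\delta$.

Replacing $A_i$ and $A_l$ by their union gives
\[
 m_im_l(m_i+m_l)-\frac{m_im_l}{m_i+m_l}|b_i-b_l|^2+\delta^3\le\alpha .
\]
Therefore $|b_i-b_l|^2\ge(m_i+m_l)^2+\frac{\delta^3}{2M}$. Since $m_i+m_l\le M$, this implies $|b_i-b_l|\ge m_i+m_l+40s$. In view of (\ref{b3}), the rest of (\ref{adm}) follows if $\alpha$ is small enough.

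It remains to estimate the mass of the shells. Fix $i$, put $k:=18sR_i$, and let $\B_\pm$ arise from $\B$ by replacing $R_i^2$ with $R_i^2\pm2k$. As $72s\le\delta/2\le R_i$, we have $2k\le R_i^2/2$. The radius grows by at most $18s$, so the balls remain disjoint. With $g(x):=R_i^2-|x-y_i|^2$ we obtain
\[
 2\alpha\ge P(\B_+)+P(\B_-)-2P(\B)\ge\int(2k-|g|)_+\,\rho-\frac{4k^2}{R_i}.
\]
On the shell in (\ref{adapt}) we have $|g|\le k$. Its mass is therefore at most
$\frac{2\alpha}k+\frac{4k}{R_i}\le\frac{2\alpha}{9\delta s}+72s$, which is less than $\delta$ for small $\alpha$.
\end{proof}

\section{Uniform bounds away from concentration}

Throughout this section, $M\ge1$ is fixed, $s$ and $\alpha$ are as in Lemma \ref{lem_balls}, and $u$ solves (\ref{sat}) on a compact interval, with some $\eps\ge0$ and $M(u)\le M$. Unless stated otherwise, constants depend only on $d$, $q$ and $M$. For $r>0$ we define
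\[
 G_r(t):=\Big\{x\in\R^d\ \Big|\ \int_{B_r(x)}\rho(t)<\delta\Big\},\qquad K_r(t):=\int_{G_r(t)}|\na u(t)|^2 .
\]
The sets $G_r(t)$ grow as $r$ decreases.

We call a family $\B$ \emph{admissible} if it satisfies (\ref{adm}), and \emph{adapted at time $t$} if it also satisfies (\ref{adapt}) for $\rho=\rho(t)$. For an admissible family let
\[
 Z_\lambda:=\R^d\setminus\bigcup_iB_{R_i-\lambda s}(y_i),\qquad0\le\lambda\le5 .
\]
If $\B$ is adapted at time $t$, then
\begin{equation}\label{Z}
 G_{4M}(t)\subset Z_0,\qquad Z_5\setminus Z_0\subset G_s(t),\qquad
 \int_{B_s(y)}\rho(t)\le4\delta\quad\text{for all }y\in Z_4 .
\end{equation}
Indeed, $B_i\subset B_{4M}(x)$ for every $x\in B_i$. For $x\in Z_5\setminus Z_0$, the ball $B_s(x)$ lies in one of the shells in (\ref{adapt}). Finally, for $y\in Z_4$, the ball $B_s(y)$ meets at most one $B_i$, and only within its shell.

\subsection{A linear moment attached to a family of balls}

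Fix a smooth nondecreasing $\omega:\R\to[0,1]$ with $\omega=0$ on $(-\infty,0]$ and $\omega=1$ on $[1,\infty)$. With $k_0:=\min\{\frac\alpha{12M},\frac{\delta s}2\}$, put $\sigma(a):=\int_0^a\omega(a'/k_0)\,da'$. Then $\sigma$ is convex, and $a_+-k_0\le\sigma(a)\le a_+$. For admissible $\B$ we define
\[
 \vp_\B(x):=\sum_i\sigma\big(R_i^2-|x-y_i|^2\big).
\]
To detect the motion of mass, we also include a bounded smooth test function $\psi$, after making it constant on the inner part of each ball:
\[
 \psi_\B:=\psi+\sum_i\Big\{1-\omega\Big(\frac{|x-y_i|-R_i}s+1\Big)\Big\}\big(\psi(y_i)-\psi\big).
\]
With $|\psi|_*:=\sum_{l=1}^4\|D^l\psi\|_{L^\infty}$ we have
\begin{equation}\label{psi}
 |\psi_\B-\psi|\le2M|\psi|_*,\qquad|\psi_\B|_*\le C|\psi|_*,\qquad\na\psi_\B=0\ \text{ outside }Z_1 .
\end{equation}

\begin{lem}\label{lem_lin}
There is $c_1\ge1$ such that if $\B$ is admissible and $|\psi|_*\le1$, then
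\[
 \frac{d^2}{dt^2}\int(\vp_\B+\psi_\B)\rho\ge8\int_{Z_0}|\na u|^2-c_1|\psi|_*\int_{Z_1}|\na u|^2-c_1\int_{Z_1}|u|^p-16E_\eps(u)-c_1(1+h).
\]
\end{lem}
\begin{proof}
Let $A:=D^2\vp_\B+2\,\mathrm{Id}$. On $Z_0$ we have $A=2\,\mathrm{Id}$, and in $B_i$,
\[
 A=2(1-\sigma')\,\mathrm{Id}+4\sigma''\,(x-y_i)\otimes(x-y_i)\ge0 .
\]
For $|x-y_i|<R_i-s$ we have $R_i^2-|x-y_i|^2\ge sR_i\ge k_0$, so that $A=0$ outside $Z_1$. The derivatives of $\vp_\B$ up to order four are bounded independently of $\B$. By (\ref{vir1}) and (\ref{trace}), the second derivative in question equals
\[
 -16E_\eps(u)-c_qh+4\int(A+D^2\psi_\B)[\na u]+2\int(\tr A+\Delta\psi_\B)\Pi-\int\rho\,\Delta^2(\vp_\B+\psi_\B).
\]
The claim now follows from (\ref{psi}).
\end{proof}

\subsection{Compensating the focusing term by a bilinear moment}

For admissible $\B$, let
\[
 \chi(x):=\prod_i\omega^2\Big(\frac{|x-y_i|-R_i}s+4\Big).
\]
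Then $\chi=1$ on $Z_3$ and $\supp\chi\subset Z_4$. Moreover, $\sqrt\chi$ is smooth, with derivatives bounded independently of $\B$. The next lemma expresses that small portions of mass disperse.

\begin{lem}\label{lem_bil}
For every $\eta>0$ there are an even function $a\in C_c^\infty(\R^d)$ with $|a|\le\eta$ and a constant $C(\eta)$ such that
\[
 W_\B(t):=\iint a(x-y)\chi(x)\chi(y)\rho(t,x)\rho(t,y)\,dx\,dy
\]
satisfies
\[
 W_\B''(t)\ge\int_{Z_1}|u|^p-\eta\int_{Z_5}|\na u|^2-C(\eta)(1+h)
\]
whenever $\B$ is adapted at time $t$.
\end{lem}
\begin{proof}
Let $\langle z\rangle:=(1+|z|^2)^{1/2}$ and $w(z):=\langle z\rangle^{3/2}$. Then
\begin{equation}\label{w}
 \tfrac34\langle z\rangle^{-1/2}\,\mathrm{Id}\le D^2w(z)\le\tfrac32\langle z\rangle^{-1/2}\,\mathrm{Id}.
\end{equation}
Fix an even $\vartheta\in C_c^\infty(B_s(0);[0,1])$ with $\vartheta=1$ on $B_{s/2}(0)$. For $\Lambda\ge1$ and $r\in(0,s/2]$ to be chosen, put
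\[
 a(z):=\Lambda r^2w(z/r)\vartheta^2(z),\qquad k(x,y):=a(x-y)\chi(x)\chi(y),
\]
and
\[
 H(x,y):=\Lambda\chi(x)\chi(y)\vartheta^2(x-y)\,(D^2w)\Big(\frac{x-y}r\Big).
\]
On $B_s(0)$, the function $r^2w(\cdot/r)$ and its gradient are bounded by $Cr^{1/2}$. Hence, with $c_2$ independent of $\Lambda$ and $r$,
\[
 |a|\le c_2\Lambda r^{1/2},\qquad
 |D_x^2k-H|+|D_xD_yk+H|\le c_2\Lambda r^{1/2}\,\mathbf 1_{Z_4}(x)\mathbf 1_{Z_4}(y).
\]
We insert this into (\ref{vir2}). To treat the error terms, we use $(\int_{Z_4}|j|)^2\le M\int_{Z_4}|\na u|^2$ and the bound $\int_{Z_4}|u|^p\le C\int_{Z_5}|\na u|^2+C$ from Lemma \ref{lem_cov}. With $c_3$ independent of $\Lambda$ and $r$, we obtain
\begin{equation}\label{w1}
 W_\B''\ge I_1+I_2-c_3\Lambda r^{1/2}\int_{Z_5}|\na u|^2-C(\Lambda,r)(1+h),
\end{equation}
where
\[
 I_1:=8\iint\big\{\rho(y)H[\na u(x)]-j(x)\cdot Hj(y)\big\},\qquad
 I_2:=4\iint\tr H\,\Pi(x)\rho(y).
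\]

Let $f:=|u|$, and let $b:=j/f$ on $\{f>0\}$ and $b:=0$ elsewhere. Then $H[\na u]=H[\na f]+H[b]$ almost everywhere. Since $H(x,y)=H(y,x)\ge0$,
\[
 \iint\big\{\rho(y)H[b(x)]-j(x)\cdot Hj(y)\big\}=\frac12\iint H\big[f(y)b(x)-f(x)b(y)\big]\ge0 .
\]
Put $\zeta_y(x):=\sqrt{\chi(x)}\,\vartheta(x-y)\langle(x-y)/r\rangle^{-1/4}$. Dropping the nonnegative part of $\Pi$, we infer from (\ref{w}) that
\[
 I_1+I_2\ge\Lambda\int\chi(y)\rho(y)\Big\{6\int\zeta_y^2|\na f|^2dx-12\int\zeta_y^2f^p\,dx\Big\}dy .
\]
For $y\in\supp\chi$, the mass in $\supp\zeta_y\subset B_s(y)$ is at most $4\delta$ by (\ref{Z}). By Lemma \ref{lem_w} and (\ref{delta}), the expression in braces is therefore at least $3\int\zeta_y^2|\na f|^2-C(r)$. If $x\in Z_2$ and $|x-y|<r$, then $\chi(y)\zeta_y^2(x)\ge2^{-1/4}\ge\frac23$. Writing $m_r(x):=\int_{B_r(x)}\rho$, we conclude that
\begin{equation}\label{w2}
 I_1+I_2\ge2\Lambda\int_{Z_2}m_r|\na f|^2-C(\Lambda,r).
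\end{equation}

On the other hand, Lemma \ref{lem_cov} gives
\begin{equation}\label{w3}
 \int_{Z_1}f^p\le\gamma_2\int_{Z_2}m_r^{2/d}|\na f|^2+C(r),
\end{equation}
and $m_r\le4\delta\le1$ on $Z_2$. We first choose $\Lambda$ so large that $\gamma_2m^{2/d}\le\frac\eta2+2\Lambda m$ for all $m\in[0,1]$. We then choose $r$ so small that $(c_2+c_3)\Lambda r^{1/2}\le\frac\eta2$. As $|\na f|\le|\na u|$, the claim results from (\ref{w1})--(\ref{w3}).
\end{proof}

\subsection{Maximizing over the balls. Iteration over scales}

We now combine the two moments and let the family of balls be selected anew at each time. Let $\kappa:=\frac s{4M}$.

\begin{lem}\label{lem_env}
There are $c_*>0$ and $C>0$ with the following property. For every bounded smooth $\psi$ with $|\psi|_*\le c_*$, there is a semiconvex function $\Phi$ of $t$ such that
\begin{equation}\label{e1}
 \Big|\Phi(t)-\int\psi\rho(t)\Big|\le M^3
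\end{equation}
and, in the sense of distributions,
\begin{equation}\label{e2}
 \Phi''\ge K_{4M}-\frac{\kappa^2}2K_s-16E_\eps(u)-C(1+h).
\end{equation}
\end{lem}
\begin{proof}
With $c_1$ from Lemma \ref{lem_lin}, choose $\eta>0$ and $c_*\in(0,1]$ so small that
\[
 c_1(\eta+c_*)\le\frac{\kappa^2}2,\qquad c_1\eta M^2\le\frac\alpha{12},\qquad2M^2c_*\le\frac\alpha{12}.
\]
Take $W_\B$ from Lemma \ref{lem_bil} for this $\eta$, and define
\[
 F_\B(t):=\int(\vp_\B+\psi_\B)\rho(t)+c_1W_\B(t)-c(\B),\qquad
 \Phi(t):=\sup_{\B\text{ admissible}}F_\B(t).
\]
Let $P_t$ and $P_t^*$ denote the quantities from Lemma \ref{lem_balls} for $\rho=\rho(t)$. Admissible balls are disjoint, and $k_0M\le\alpha/12$. Together with (\ref{psi}), this yields
\begin{equation}\label{e3}
 \Big|F_\B(t)-\int\psi\rho(t)-P_t(\B)\Big|\le\frac\alpha4\qquad\text{for all admissible }\B .
\end{equation}
Fix $t$, and choose $\B_0$ with $P_t(\B_0)\ge P_t^*-\frac\alpha2$. By Lemma \ref{lem_balls}, $\B_0$ is admissible. Thus (\ref{e3}) and $0\le P_t^*\le M^3/3$ imply (\ref{e1}).

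Every admissible $\B$ with $F_\B(t)\ge F_{\B_0}(t)$ satisfies $P_t(\B)\ge P_t^*-\alpha$, and hence is adapted at time $t$. In particular, each of its balls carries mass at least $\delta$, so that the centres lie in a bounded set. Since the conditions (\ref{adm}) are closed and $F_\B(t)$ is continuous in the centres and radii, the supremum is attained. Every maximizer is adapted at time $t$.

By Lemma \ref{lem_vir}, the functions $F_\B''$ are bounded uniformly in $\B$, by a constant that depends on $u$. Hence $\Phi$ is semiconvex. It is thus twice differentiable almost everywhere, and the singular part of $\Phi''$ is nonnegative. Let $t$ be an interior point of twice differentiability, and let $\B$ be a maximizer at $t$. Then $\Phi-F_\B$ has a minimum at $t$. By Lemmas \ref{lem_lin} and \ref{lem_bil},
\[
 \Phi''(t)\ge F_\B''(t)\ge8\int_{Z_0}|\na u|^2-\frac{\kappa^2}2\int_{Z_5}|\na u|^2-16E_\eps(u)-C(1+h).
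\]
The two inclusions in (\ref{Z}) now give (\ref{e2}).
\end{proof}

The negative term in (\ref{e2}) has the same form as the positive one, at a scale smaller by the factor $\kappa$. This leads to our main a priori estimate.

\begin{lem}\label{lem_main}
For every $B>0$ there is $C=C(d,q,M,B)$ with the following property. Let $\tau>0$, and let $u$ be a solution on $[t_0-2\tau,t_0+2\tau]$ with
\[
 M(u)\le M,\qquad\tau E_\eps(u)\le B,\qquad\int_{t_0-2\tau}^{t_0+2\tau}h\,dt\le B .
\]
Then
\begin{equation}\label{m1}
 \int_{t_0-\tau}^{t_0+\tau}K_r(t)\,dt\le C\Big(1+\frac\tau{r^2}\Big)\qquad\text{for all }r>0,
\end{equation}
and for every bounded Lipschitz function $\psi$,
\begin{equation}\label{m2}
 \Big|\int\psi\,\big\{\rho(t_0+\tau)-2\rho(t_0)+\rho(t_0-\tau)\big\}\Big|\le C\sqrt\tau\,\|\na\psi\|_{L^\infty}.
\end{equation}
\end{lem}
\begin{proof}
By translation and (\ref{scal}), we may assume that $t_0=0$ and $\tau=1$. For $\ell\in(0,1]$, apply Lemma \ref{lem_env} to $u_\ell$ with $\psi=0$, and put $\Phi_\ell(t):=\ell^2\Phi(t/\ell^2)$. Then $|\Phi_\ell|\le M^3\ell^2$ and
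\[
 \Phi_\ell''\ge K_{4M\ell}-\frac{\kappa^2}2K_{s\ell}-16B-C(\ell^{-2}+h)\qquad\text{in }(-2,2).
\]
Fix $\theta\in C_c^\infty((-2,2);[0,1])$ with $\theta=1$ on $[-1,1]$, and let $Y(r):=\int\theta K_r\,dt$. Testing with $\theta$ gives
\[
 Y(r)\le\frac{\kappa^2}2Y(\kappa r)+Cr^{-2}\qquad\text{for all }r\in(0,4M].
\]
After $n$ iterations we obtain $Y(r)\le(\kappa^2/2)^nY(\kappa^nr)+2Cr^{-2}$. The function $Y$ is bounded, because $u\in C([-2,2];H^1)$. Letting $n\to\infty$ proves (\ref{m1}) for $r\le4M$. For larger $r$ it follows by monotonicity.

Next let $\psi$ be smooth and bounded with $|\psi|_*\le c_*$, and let $\Phi$ be given by Lemma \ref{lem_env}. By (\ref{e2}) and (\ref{m1}),
\[
 \Phi(1)-2\Phi(0)+\Phi(-1)=\int_{-1}^1(1-|t|)\,d\Phi'(t)\ge-C .
\]
By (\ref{e1}), the same lower bound holds for $\int\psi\rho$ with a larger constant. Replacing $\psi$ by $-\psi$ gives the corresponding upper bound. Finally, mollifying a bounded $1$-Lipschitz function at unit scale changes it by at most $1$ and produces a function with $|\cdot|_*\le C(d)$. This proves (\ref{m2}).
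\end{proof}

\section{Passing to the limit. Proofs of Theorems \ref{theoA} and \ref{theoB}}

In the next three lemmas, $(u_n)$ is as in Theorem \ref{theoA}. We write $\rho_n:=|u_n|^2$ and $h_n:=\eps_n\int|u_n|^q$. For $t_0$ in a compact subset of $I$ and all sufficiently small $\tau$, Lemma \ref{lem_main} applies with a constant independent of $n$, $t_0$ and $\tau$.

\subsection{Equicontinuity of the densities}

\begin{lem}\label{lem_holder}
For each compact interval $J\subset I$ there is $C$ such that
\[
 \Big|\int\psi\,(\rho_n(t)-\rho_n(t'))\Big|\le C\|\psi\|_{W^{1,\infty}}|t-t'|^{1/2}
\]
for all $n$, all $t,t'\in J$ and all $\psi\in W^{1,\infty}(\R^d)$.
\end{lem}
\begin{proof}
Let $\|\psi\|_{W^{1,\infty}}\le1$ and $t\in J$, and put $D(\tau):=\int\psi(\rho_n(t+\tau)-\rho_n(t))$. By (\ref{m2}), applied at $t_0=t+\tau$, there is $\tau_1=\tau_1(J)>0$ such that
\[
 |D(\tau)|\le\frac12|D(2\tau)|+C\sqrt\tau\qquad\text{for }0<\tau\le\tau_1 .
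\]
We iterate until $2^l\tau\in(\tau_1,2\tau_1]$. Since $|D|\le2\sup_nM(u_n)$, this gives $|D(\tau)|\le C\tau/\tau_1+C\sqrt\tau$. For $|t-t'|>\tau_1$ the claim is trivial.
\end{proof}

By the Arzel\`a--Ascoli theorem, we may pass to a subsequence and find finite measures $\mu_t$ such that
\begin{equation}\label{conv}
 \int\psi\rho_n(t)\to\int\psi\,d\mu_t\quad\text{locally uniformly in }t\in I,\qquad\text{for every }\psi\in C_c(\R^d).
\end{equation}
These measures satisfy part (ii) of Theorem \ref{theoA}, first for compactly supported $\psi$ and then in general by approximation. We define
\[
 S:=\{(t,x)\in I\times\R^d\,|\,\mu_t(\{x\})\ge m_Q\},\qquad m(t,x):=\mu_t(\{x\}).
\]
Each $S_t$ is finite. Since $t\mapsto\mu_t$ is vaguely continuous, $m$ is upper semicontinuous, and so $S$ is relatively closed.

\subsection{Compactness below the ground state mass}

Lemma \ref{lem_main} only controls regions in which the mass is less than $\delta$. Now that the densities are known to be equicontinuous, a virial identity around a fixed point raises this threshold to $m_Q$.

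\begin{lem}\label{lem_sub}
For each $(t_0,x_0)\notin S$ there are a compact interval $J$ centred at $t_0$ and an open ball $B$ centred at $x_0$ such that $\int_J\int_B(|\na u_n|^2+|u_n|^p)$ is bounded.
\end{lem}
\begin{proof}
Let $x_0=0$ and write $B_r:=B_r(0)$. Choose $r>0$ and $m_0<m_Q$ such that $\mu_{t_0}(B_{6r})<m_0$ and $\mu_{t_0}(B_{6r}\setminus\{0\})<\delta$. By (\ref{conv}) and continuity, there is a small $\tau>0$ such that for $|t-t_0|\le\tau$ and all large $n$,
\[
 \int_{B_{5r}}\rho_n(t)\le m_0,\qquad\int_{B_{5r}\setminus B_{r/2}}\rho_n(t)<\delta .
\]
For these $t$ and $n$, the annulus $\{r\le|x|\le4r\}$ lies in the set $G_{r/2}(t)$ associated with $u_n$. By (\ref{m1}) and Lemma \ref{lem_cov}, the functions
\[
 g_n(t):=1+h_n(t)+\int_{\{2r\le|x|\le3r\}}\big(|\na u_n|^2+|u_n|^p\big)
\]
are therefore bounded in $L^1(t_0-\tau,t_0+\tau)$.

Take $\xi\in C_c^\infty(B_{3r};[0,1])$ with $\xi=1$ on $B_{2r}$. By (\ref{vir1}) with $\vp=|x|^2\xi$, followed by (\ref{GN}),
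\begin{align*}
 \frac{d^2}{dt^2}\int\vp\rho_n&\ge8\int|\na(\xi u_n)|^2-\frac{16}p\int|\xi u_n|^p-Cg_n\\
 &\ge8\Big\{1-\Big(\frac{m_0}{m_Q}\Big)^{2/d}\Big\}\int|\na(\xi u_n)|^2-Cg_n .
\end{align*}
We test this with a nonnegative function in $C_c^\infty(t_0-\tau,t_0+\tau)$ that equals $1$ on $J:=[t_0-\frac\tau2,t_0+\frac\tau2]$. As $\int\vp\rho_n$ is bounded, it follows that $\xi u_n$ is bounded in $L^2(J;H^1)$. By (\ref{GN}), it is also bounded in $L^p(J\times\R^d)$. We may thus take $B:=B_{2r}$.
\end{proof}

This bound excludes any defect of mass, at every single time.

\begin{lem}\label{lem_strong}
Let $J$ and $B$ be as in Lemma \ref{lem_sub}. Then a subsequence of $(u_n)$ converges in $C(J;L^2_{loc}(B))$ to a distributional solution $u$ of (\ref{nls}), and $\mu_t=|u(t)|^2$ in $B$ for every $t\in J$.
\end{lem}
\begin{proof}
Let $p'$ and $q'$ denote the conjugate exponents. The functions $|u_n|^{p-2}u_n$ are bounded in $L^{p'}(J\times B)$, and by (\ref{H}),
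\[
 \big\|\eps_n|u_n|^{q-1}\big\|_{L^{q'}(J\times B)}\le\eps_n^{1/q}\Big(\int_Jh_n\Big)^{1/q'}\to0 .
\]
Hence $\partial_tu_n$ is bounded in $L^{q'}(J;H^{-l}(B))$ for large $l$. By the Arzel\`a--Ascoli theorem and the Aubin--Lions lemma (\cite{Si}), a subsequence converges to some $u$, weakly in $L^2(B)$ uniformly for $t\in J$, strongly in $L^2(J\times B)$, and almost everywhere. The limit solves (\ref{nls}) and belongs to $L^2(J;H^1(B))\cap L^p(J\times B)$.

For real $\zeta\in C_c^\infty(B)$, the function $v:=\zeta u$ satisfies
\[
 v\in L^2(J;H^1)\cap L^p(J\times\R^d),\qquad v_t\in L^2(J;H^{-1})+L^{p'}(J\times\R^d).
\]
These spaces are in duality. Therefore the spatial mollifications of $v$ form a Cauchy family in $C(J;L^2)$, and $v\in C(J;L^2)$.

By the strong convergence in $L^2(J\times B)$, we have $\int\zeta^2d\mu_t=\int\zeta^2|u(t)|^2$ for almost every $t\in J$. Both sides are continuous, so this holds for every $t\in J$, and hence $\mu_t=|u(t)|^2$ in $B$. Finally, if $t_n\to t$ in $J$, then $\zeta u_n(t_n)\rightharpoonup\zeta u(t)$ in $L^2$, and the norms converge by (\ref{conv}). Thus $\zeta u_n\to\zeta u$ in $C(J;L^2)$.
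\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{theoA}]
We cover the complement of $S$ by the interiors of countably many cylinders from Lemma \ref{lem_sub}. Lemma \ref{lem_strong} and a diagonal argument give a subsequence and a function $u$ for which (iii) holds. For every $t$, we have $\mu_t=|u(t)|^2$ outside the finite set $S_t$, which proves (\ref{mu}). Since $u_n(t)$ is bounded in $L^2(\R^d)$ and converges in $L^2_{loc}(\R^d\setminus S_t)$, it converges weakly to $u(t)$. Part (ii) was obtained after Lemma \ref{lem_holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoB}]
We may assume that $\eps_n\le1$. By Proposition \ref{prop0}, there is $\tau_0\in(0,T_0)$ such that the $u_n$ exist and are bounded in $H^1$ on $[-\tau_0,\tau_0]$. Their masses and energies are bounded, and (\ref{H}) holds on $(-\tau_0,T_0)$. Hence Theorem \ref{theoA} applies on this interval.

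(i) It suffices to show that no mass escapes to infinity. Fix $T_1<T_0$ and a positive $\tau<\tau_0/4$ with $T_1+2\tau<T_0$. Let
\[
 y_{n,R}(t):=\int\omega\Big(\frac{|x|}R-1\Big)\rho_n(t).
\]
Since $u_{0n}$ converges in $L^2$, we have $\sup_ny_{n,R}(0)\to0$ as $R\to\infty$. By (\ref{laws}) and the $H^1$ bound, $y_{n,R}\le y_{n,R}(0)+C/R$ on $[0,\tau]$. Since $y_{n,R}\ge0$, (\ref{m2}) gives
\[
 y_{n,R}(t+\tau)\le2y_{n,R}(t)+\frac CR\qquad\text{for }t\in[0,T_1].
\]
After finitely many steps we obtain $\sup_n\sup_{[0,T_1]}y_{n,R}\to0$ as $R\to\infty$. Therefore $\mu_t(\R^d)=\lim M(u_{0n})=M(u_0)$.

(ii) If $S_t=\emptyset$, then (i) and the weak convergence show that $u_n(t)\to u(t)$ in $L^2(\R^d)$. For any $\beta>0$ we may thus write $u_n(t)=v+w_n$, with a fixed $v\in C_c^\infty(\R^d)$ and $\|w_n\|_{L^2}\le\beta$ for large $n$. By (\ref{GN}),
\[
 \int|u_n(t)|^p\le C\beta^{4/d}\int|\na u_n(t)|^2+C(v,\beta).
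\]
For small $\beta$, the bound on the energies shows that $u_n(t)$ is bounded in $H^1$. By Proposition \ref{prop0}, this bound persists on a neighbourhood of $t$. There, the measures $\mu_{t'}$ have no atoms by Rellich's theorem, and $u$ is a solution of (\ref{nls}) in $L^\infty(H^1)$, hence in $C(H^1)$. If instead $S_t\ne\emptyset$, then by Rellich's theorem no subsequence of $u_n(t)$ is bounded in $H^1$.

(iii) Let $t_1$ be the first time in $I$ with $S_{t_1}\ne\emptyset$, or $t_1:=T_0$ if there is none. Then $t_1>0$. By (ii) and uniqueness, $t_1\le T$ and $u=U$ on $[0,t_1)$. If $t_1<\min\{T,T_0\}$, continuity would give $\mu_{t_1}=|U(t_1)|^2$, which has no atoms. This is impossible, and so $t_1=\min\{T,T_0\}$.
\end{proof}

Both corollaries now follow by checking (\ref{H}).

\begin{proof}[Proof of Corollary \ref{corM}]
Let $V_n(t):=\int|x|^2\rho_n(t)$. The virial identity (\cite[Proposition 6.5.1]{Ca}) and (\ref{trace}) give $V_n''=16E_{\eps_n}(u_0)+c_qh_n$. Hence
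\[
 c_q\int_0^{T_0}(T_0-t)h_n(t)\,dt=V_n(T_0)-V_n(0)-T_0V_n'(0)-8T_0^2E_{\eps_n}(u_0).
\]
The last three terms are bounded. If $V_n(T_0)$ does not tend to infinity, it is bounded along a subsequence. This subsequence satisfies (\ref{H}) on $[0,T_0)$, and Theorem \ref{theoB} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corT}]
Apply Theorem \ref{theoB} with $\eps_n=0$ and $T_0=\infty$ to a sequence of global solutions whose initial data converge to $u_0$ in $H^1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ca} {\sc Cazenave, T.:} {\it Semilinear Schr\"odinger Equations.} Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., Providence, 2003
\bibitem{CKSTT} {\sc Colliander, J., Keel, M., Staffilani, G., Takaoka, H., Tao, T.:} {\it Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$.} Comm. Pure Appl. Math. {\bf 57}, 987--1014 (2004)
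\bibitem{DM} {\sc Dodson, B., Murphy, J.:} {\it A new proof of scattering below the ground state for the non-radial focusing NLS.} Math. Res. Lett. {\bf 25}, 1805--1825 (2018)
\bibitem{Fi} {\sc Fibich, G.:} {\it The Nonlinear Schr\"odinger Equation. Singular Solutions and Optical Collapse.} Springer, Cham, 2015
\bibitem{FK} {\sc Fibich, G., Klein, M.:} {\it Continuations of the nonlinear Schr\"odinger equation beyond the singularity.} Nonlinearity {\bf 24}, 2003--2045 (2011)
\bibitem{Gl} {\sc Glassey, R.~T.:} {\it On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations.} J. Math. Phys. {\bf 18}, 1794--1797 (1977)
\bibitem{Je} {\sc Jerrard, R.~L.:} {\it Lower bounds for generalized Ginzburg--Landau functionals.} SIAM J. Math. Anal. {\bf 30}, 721--746 (1999)
\bibitem{Ka} {\sc Kato, T.:} {\it On nonlinear Schr\"odinger equations.} Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46}, 113--129 (1987)
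\bibitem{Me1} {\sc Merle, F.:} {\it Limit behavior of saturated approximations of nonlinear Schr\"odinger equation.} Comm. Math. Phys. {\bf 149}, 377--414 (1992)
\bibitem{Me2} {\sc Merle, F.:} {\it On uniqueness and continuation properties after blow-up time of self-similar solutions of nonlinear Schr\"odinger equation with critical exponent and critical mass.} Comm. Pure Appl. Math. {\bf 45}, 203--254 (1992)
\bibitem{MR} {\sc Merle, F., Rapha\"el, P.:} {\it Profiles and quantization of the blow up mass for critical nonlinear Schr\"odinger equation.} Comm. Math. Phys. {\bf 253}, 675--704 (2005)
\bibitem{MRS} {\sc Merle, F., Rapha\"el, P., Szeftel, J.:} {\it The instability of Bourgain--Wang solutions for the $L^2$ critical NLS.} Amer. J. Math. {\bf 135}, 967--1017 (2013)
\bibitem{MT} {\sc Merle, F., Tsutsumi, Y.:} {\it $L^2$ concentration of blow-up solutions for the nonlinear Schr\"odinger equation with critical power nonlinearity.} J. Differential Equations {\bf 84}, 205--214 (1990)
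\bibitem{Na} {\sc Nawa, H.:} {\it Asymptotic and limiting profiles of blowup solutions of the nonlinear Schr\"odinger equation with critical power.} Comm. Pure Appl. Math. {\bf 52}, 193--270 (1999)
\bibitem{OT} {\sc Ogawa, T., Tsutsumi, Y.:} {\it Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation.} J. Differential Equations {\bf 92}, 317--330 (1991)
\bibitem{PV} {\sc Planchon, F., Vega, L.:} {\it Bilinear virial identities and applications.} Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42}, 261--290 (2009)
\bibitem{Sa} {\sc Sandier, E.:} {\it Lower bounds for the energy of unit vector fields and applications.} J. Funct. Anal. {\bf 152}, 379--403 (1998)
\bibitem{Si} {\sc Simon, J.:} {\it Compact sets in the space $L^p(0,T;B)$.} Ann. Mat. Pura Appl. {\bf 146}, 65--96 (1987)
\bibitem{Tao} {\sc Tao, T.:} {\it Global existence and uniqueness results for weak solutions of the focusing mass-critical nonlinear Schr\"odinger equation.} Anal. PDE {\bf 2}, 61--81 (2009)
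\bibitem{We} {\sc Weinstein, M.~I.:} {\it Nonlinear Schr\"odinger equations and sharp interpolation estimates.} Comm. Math. Phys. {\bf 87}, 567--576 (1983)
\bibitem{Ya} {\sc Yang, B.:} {\it Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation.} {\tt arXiv:2611.40675}
\bibitem{sup} {\it Finite-time blowup for focusing nonlinear Schr\"odinger equations with $0<s_c\le1/2$.} {\tt arXiv:2612.14554}
\bibitem{dec} {\it Mass decomposition at finite-time blow-up for the focusing mass-critical nonlinear Schr\"odinger equation.} {\tt arXiv:2612.14629}
\bibitem{neg} {\it Finite-time blowup for the focusing mass-critical NLS with negative energy.} {\tt arXiv:2612.38282}
\end{thebibliography}
\end{document}
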